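# The exact order of the fluid gap in resource allocation with competition and reservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Moran and Taylor proved that an index policy for their resource allocation model loses $o(h)$ revenue at scale $h$, provided the system is decomposable. We remove this hypothesis and determine, for every instance, the order of the gap between the optimal revenue and the fluid linear program. The gap is exponentially small or has exact order
$$1,\qquad \log h,\qquad h^{\frac{k-1}{2k-1}},\qquad h^{\frac{k-1}{2k-1}}(\log h)^{\frac{k}{2k-1}}\quad(k\ge2),\qquad\text{or}\qquad \sqrt h .$$
All these orders occur. The order is read off from the linear program and the zeros of a transfer matrix. Explicit index policies attain it, up to a logarithmic factor in one case.

## 1. The model and earlier results

We use the model of Fu, Moran and Taylor [1], with integer scale $h$. There are finitely many request types $\ell$, patterns $i$ and pools $j$. Pool $j$ has $hb_j$ units, where $b_j$ is a positive integer. Requests of type $\ell$ arrive as a Poisson process of rate $h\lambda_\ell>0$.

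Each request is blocked or irrevocably assigned a pattern $i\in P_\ell$, the sets $P_\ell$ being disjoint. It then holds $w_{ji}\in\mathbb N_0$ units of each pool $j$ for an exponential time of rate $\mu_i>0$, earning net revenue at rate $r_i$. Every pattern uses some pool. The state $n$ counts the requests in each pattern, and $I_j=hb_j-\sum_iw_{ji}n_i\ge0$ is the idle capacity.

An *action* is a vector $a\ge0$ of admission rates with $\sum_{i\in P_\ell}a_i\le h\lambda_\ell$. It is *pure* if each type is either blocked or sent entirely to one pattern. A pure action is *reserving* at $n$ if $\sum_{i:a_i>0}w_{ji}\le I_j$ for all $j$. The policies of [1] choose a reserving pure action in each state. The empty state is always reachable, so each stationary policy has a unique stationary law.

The fluid linear program (LP) is
$$V=\max\Big\{r\cdot x:\ x\ge0,\ \ \sum_iw_{ji}x_i\le b_j,\ \ \sum_{i\in P_\ell}\mu_ix_i\le\lambda_\ell\Big\}.$$
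The *gap* of a policy is $hV-r\cdot\mathbb En$. It is an upper bound on the policy's loss against the optimum. Let $\Delta_h$ be the least gap among the policies of [1].

The best earlier results known to me are the following.

- The main theorem of [1] gives loss $o(h)$ for a fixed-priority index policy, in an iterated limit, if the system is *decomposable*. Decomposability is established there for weakly coupled systems in heavy traffic. No rate is given.
- It is classical that thinning the arrivals according to an LP solution gives gap $O(\sqrt h)$. See [2, 3, 4] for LP-based policies.
- Xie, Gurvich and Küçükyavuz [5] prove that the gap is of order $\log h$ for networks with one pattern per type and unit requirements, under an overload condition. Bray [6] shows that lookahead removes the logarithm for one pool and two types.
- For the different model of discrete-time restless bandits and weakly coupled MDPs, Hong et al. [7, 8] beat the square-root rate under nondegeneracy and local stability. They prove a square-root lower bound for a class of unstable bandits [7].

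I use three ideas from earlier work. Logarithmic buffers appear in [5]. Combining a local linear rule with a global steering rule, and obtaining lower bounds from instability, appear in [7, 8]. The limits that transfer-function zeros place on regulation are classical in control theory [9].

## 2. Results

Let $\gamma_j$ and $\nu_\ell$ be the dual variables of the LP. The reduced cost of $i\in P_\ell$ is $\xi_i=\mu_i\nu_\ell+\sum_j\gamma_jw_{ji}-r_i\ge0$. Fix a strictly complementary optimal pair $x^*,(\gamma,\nu)$, which every solvable LP has [10]. Define
$$S=\{i:x_i^*>0\}=\{i:\xi_i=0\},\qquad B=\{j:\gamma_j>0\},\qquad F=\{\ell:\nu_\ell>0\}.$$
Thus $B$ and $F$ are exactly the pools and types whose constraints are tight at $x^*$. Put $S_\ell=S\cap P_\ell$. A pattern in $S$ is *free* if it uses no pool in $B$.

From now on, vectors lie in $\mathbb R^S$ unless stated otherwise. Let $D=\operatorname{diag}(\mu_i)_{i\in S}$, $w^j=(w_{ji})_{i\in S}$, and
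$$\mathcal W=\operatorname{span}\{w^j:j\in B\},\qquad \mathcal U=\Big\{u:\sum_{i\in S_\ell}u_i=0\text{ for all }\ell\in F\Big\}.$$
Let $\Pi$ be the orthogonal projection onto $\mathcal U$. If $B\neq\emptyset$, define for $\operatorname{Re}s\ge0$
$$\sigma(s)=\min\{|\Pi(s+D)^{-1}q|:\ q\in\mathcal W\otimes\mathbb C,\ |q|=1\}.$$
This measures how well the binding pools can be controlled without turning away a type in $F$.

Set $k=\infty$ if $\sigma(s)=0$ for some $s$ with $\operatorname{Re}s>0$. Otherwise let $k$ be the largest order to which $\sigma$ vanishes on the imaginary axis or at $\infty$. By Lemma 1 these orders are integers, and $k\ge1$ because $\sigma(s)=O(1/|s|)$. For finite $k$ put $\theta=\frac{k-1}{2k-1}$, and consider this condition.

**(P)** There are a nonzero nonnegative combination $q_0$ of the $w^j$, $j\in B$, and vectors $q(s)\in\mathcal W$ such that, as real $s\to+\infty$,
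$$q(s)=q_0+O(1/s),\qquad \Pi(s+D)^{-1}q(s)=O(s^{-k}).$$

**Theorem 1.** *For every instance, as $h\to\infty$:*

- **(a)** *If $B=\emptyset$, then $\Delta_h\le Ce^{-ch}$.*
- **(b)** *If $B\neq\emptyset$ and every type in $F$ has a free pattern, then $\Delta_h\asymp1$.*

*In all other instances:*

- **(c)** *If $k=1$, then $\Delta_h\asymp\log h$.*
- **(d)** *If $2\le k<\infty$ and (P) holds, then $\Delta_h\asymp h^\theta(\log h)^{1-\theta}$.*
- **(e)** *If $2\le k<\infty$ and (P) fails, then $\Delta_h\asymp h^\theta$.*
- **(f)** *If $k=\infty$, then $\Delta_h\asymp\sqrt h$.*

*The lower bounds also hold for randomized stationary policies without the reservation requirement. All six cases occur, and (d) and (e) occur for every $k\ge2$.*

**Theorem 2.** *Every instance has an explicit, asymptotically optimal index policy in the class of [1]. Its gap satisfies the upper bound of Theorem 1 in cases (a)–(d) and (f), and is $O(h^\theta(\log h)^{1-\theta})$ in case (e).*

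Unlike the priorities in [1], our indices depend on the state. Computing them requires the LP, one Riccati equation of size $|S|$, and one-dimensional integrals.

**Corollary 3.** *Suppose $\mu_i$ depends only on the type, as in any network with one pattern per type. If the optimal dual vector $\nu$ is not unique, then $\Delta_h\asymp\sqrt h$. If it is unique, then (a), (b) or (c) applies, so $\Delta_h=O(\log h)$.*

Theorem 2 removes the hypothesis of [1] and supplies rates. Corollary 3 replaces the sufficient condition of [5] by a necessary and sufficient one, and allows routing, general weights and degenerate LPs. To my knowledge the orders in (d) and (e) are new for these systems. All sharpness claims concern the gap to $hV$.

## 3. Preliminaries

Constants $c,C>0$ depend only on the instance, and $h$ is large. The total transition rate is always at most $\Lambda h$, for a constant $\Lambda$. Let $Q$ be the generator under the action being considered. In stationarity $\mathbb EQf=0$ for every $f$. In particular $\mathbb Ea_i=\mu_i\mathbb En_i$, so LP duality gives
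$$\text{gap}=\mathbb EL,\qquad L(n,a)=\sum_j\gamma_jI_j+\sum_\ell\nu_\ell\Big(h\lambda_\ell-\sum_{i\in P_\ell}a_i\Big)+\sum_i\xi_in_i. \tag{1}$$
Every term is nonnegative, and $L\le Ch$. We write $\rho_\ell=h\lambda_\ell-\sum_{i\in S_\ell}a_i$.

For the rest of this section $B\ne\emptyset$. Let the columns of $E$ be an orthonormal basis of $\mathcal W$, and put $G(s)=E^T(s+D)^{-1}\Pi$. Then $\sigma(s)$ is the least singular value of $G(s)$.

Let $\mathcal R$ be the ring of real rational functions with no pole in $\{\operatorname{Re}s\ge0\}\cup\{\infty\}$. It is a localization of $\mathbb R[1/(s+1)]$, hence a principal ideal domain (see also [11]). So $G$ has a Smith form
$$G=X_1\,[\operatorname{diag}(d_1,d_2,\dots)\ \ 0]\,X_2,$$
where $X_1,X_2$ are invertible over $\mathcal R$ and each $d_i$ divides the last diagonal entry, which we call $d$.

**Lemma 1.**

1. *$\sigma(s)\asymp|d(s)|$ uniformly on $\operatorname{Re}s\ge0$.*
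2. *If $k<\infty$, there is a matrix $H$ over $\mathcal R$ with $GH=d\cdot\mathrm{Id}$.*
3. *If $2\le k<\infty$ and (P) fails, there is a vector $v$ over $\mathcal R$ such that $(s+1)^{k-1}Gv$ is over $\mathcal R$, and its value $\bar y$ at $\infty$ satisfies $w^j\cdot E\bar y\ge1$ for all $j\in B$.*

*Proof.* If $d\equiv0$ then $\sigma\equiv0$. Otherwise $X_1^{\pm1}$, $X_2^{\pm1}$ and all $d/d_i$ are bounded on the half-plane. This proves part 1. For part 2 take $H=X_2^{-1}[\operatorname{diag}(d/d_i)\ \ 0]^TX_1^{-1}$.

For part 3, let $o_i$ be the order of $d_i$ at $\infty$, and let $\mathcal Y$ be the span of the vectors $X_1(\infty)e_i$ with $o_i<k$. Linear combinations of the vectors $v=(s+1)^{o_i-k+1}X_2^{-1}e_i$ realize every $\bar y\in\mathcal Y$.

Suppose no $\bar y\in\mathcal Y$ has $w^j\cdot E\bar y>0$ for all $j\in B$. By Gordan's theorem, some $q_0=\sum_{j\in B}\beta_jw^j$ with $0\ne\beta\ge0$ is orthogonal to $E\mathcal Y$. It is nonzero because $q_0\cdot x^*>0$. The vector $\chi=X_1(\infty)^TE^Tq_0$ is supported on $\{i:o_i\ge k\}$. Hence $q(s)=EX_1(s)^{-T}\chi$ satisfies (P), a contradiction. ∎

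A *filter* is a proper rational function, possibly complex or matrix valued, with all poles in $\operatorname{Re}s<0$. It acts on signals starting at time $0$ by convolution with a finite measure. The total variation $\|\cdot\|$ of this measure is submultiplicative and bounds the gain on $L^2$ and $L^\infty$. For a strictly proper filter the measure has a density, called its *kernel*.

Let $k<\infty$, $0<\delta\le1$ and $\Omega=\{\omega\in\mathbb R:d(\mathrm i\omega)=0\}$. Put
$$\varphi_{\infty,\delta}=\frac1{1+\delta s},\qquad \varphi_{\omega,\delta}=\frac1{s-\mathrm i\omega+\delta},\qquad f_\delta=\varphi_{\infty,\delta}^k\prod_{\omega\in\Omega}(1-\delta\varphi_{\omega,\delta})^k.$$
The kernel of each $\varphi$ is bounded by $1/\delta$ and has squared $L^2$ norm $1/(2\delta)$. Also $\|\varphi_{\infty,\delta}\|=\|\delta\varphi_{\omega,\delta}\|=1$. By the definition of $k$, we have $f_\delta/d\in\mathcal R$. Define real filters
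$$Y_\delta=(1-f_\delta)E^T(s+D)^{-1},\qquad U_\delta=-\Pi H\,\frac{f_\delta}{d}\,E^T(s+D)^{-1}.$$
Since $GH=d\cdot\mathrm{Id}$,
$$E^T(s+D)^{-1}(\mathrm{Id}+U_\delta)=Y_\delta. \tag{2}$$

**Lemma 2.** *The kernel of $Y_\delta$ is bounded by $C$ and has squared $L^2$ norm at most $C\delta$. Moreover*
$$U_\delta=\delta^{1-k}\sum_{\omega\in\Omega\cup\{\infty\}}R_{\omega,\delta}\,\varphi_{\omega,\delta}\quad\text{with filters }\ \|R_{\omega,\delta}\|\le C. \tag{3}$$
*In particular, the kernel of $U_\delta$ has squared $L^2$ norm at most $C\delta^{1-2k}$.*

*Proof.* We omit the subscript $\delta$ on $\varphi$. The first bound follows from $\|f_\delta\|\le C$. At $s=\mathrm it$ each factor of $f_\delta$ has modulus at most $1$, so
$$\frac{|1-f_\delta|^2}{1+t^2}\le \frac{C\delta^2}{1+\delta^2t^2}+\sum_{\omega\in\Omega}\frac{C\delta^2}{(t-\omega)^2+\delta^2}.$$
Plancherel's theorem gives the second bound.

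By partial fractions, $1/((s+1)d)$ is the sum of a fixed filter, a polynomial of degree at most $k-1$, and multiples of $(s-\mathrm i\omega)^{-a}$ with $\omega\in\Omega$ and $1\le a\le k$. Multiply by $f_\delta$ and use
$$s^a\varphi_\infty^k=\delta^{-a}(1-\varphi_\infty)^a\varphi_\infty^{k-1-a}\cdot\varphi_\infty\qquad(0\le a<k),$$
$$(s-\mathrm i\omega)^{-a}(1-\delta\varphi_\omega)^k=\delta^{1-a}(\delta\varphi_\omega)^{a-1}(1-\delta\varphi_\omega)^{k-a}\cdot\varphi_\omega .$$
As $(s+1)\Pi HE^T(s+D)^{-1}$ is a fixed filter, (3) follows. ∎

## 4. Lower bounds

Fix any stationary policy that respects the capacities, and let $\Delta$ be its gap. Put
$$X=\sum_{j\in B}I_j+\sum_{i\notin S}n_i+\sum_{\ell\in F}\rho_\ell.$$
By (1) and $\mathbb Ea_i=\mu_i\mathbb En_i$, we have $\mathbb EX\le C\Delta$.

**Case (b).** Fix $j\in B$. The set $\{I_j=0\}$ is left at rate at least $ch$, and is entered from any other state at rate at most $\Lambda h$. Hence $\mathbb P(I_j\ge1)\ge c$, and $\Delta\ge c$.

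**Case (c).** Let $\ell\in F$ have no free pattern, and put $Z=\sum_{j\in B}I_j$. Every admission to $S_\ell$ lowers $Z$ by at least $1$. Choose $t$ with $(e^t-1)\lambda_\ell=\Lambda+1$. Then
$$Qe^{-tZ}\ge e^{-tZ}\big[(e^t-1)(h\lambda_\ell-\rho_\ell)-\Lambda h\big]\ge he^{-tZ}-C\rho_\ell.$$
Expectations and Jensen's inequality give $C\Delta\ge he^{-C\Delta}$. Thus $\Delta\ge c\log h$.

For the remaining cases put $z=n_S-hx^*$ and $u=a_S-hDx^*$. Then $Qz=u-Dz$ and $|u|\le Ch$. For $j\in B$ and $\ell\in F$,
$$w^j\cdot z=-I_j-\sum_{i\notin S}w_{ji}n_i\le0,\qquad \sum_{i\in S_\ell}u_i=-\rho_\ell. \tag{4}$$
Let $q\in\mathcal W\otimes\mathbb C$ be normalized so that $p=(s+D)^{-1}q$ has $|p|=1$, and put $\zeta=p^Tz$. Using (4),
$$Q\zeta=s\zeta-q^Tz+p^Tu,\qquad |q^Tz|\le C|q|X,\qquad |p^Tu|\le CX+Ch|\Pi p|. \tag{5}$$

Let $c_0=1/(4\sqrt{|S|})$, and suppose $|\Pi p|\le c_0$. The vector $p-\Pi p$ has norm at least $3/4$. It is constant on each $S_\ell$ with $\ell\in F$ and vanishes elsewhere. Therefore
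$$|p_i|\ge c_0\ \text{ for all } i\in S_\ell,\ \text{ for some }\ell\in F. \tag{6}$$

**Lemma 3.** *If $0<\operatorname{Re}s\le h$ and $|\Pi p|\le c_0$, then*
$$\operatorname{Re}s\cdot\mathbb E\max\big(|\zeta|,\sqrt{h/\operatorname{Re}s}\big)\le C\big((1+|s|)\Delta+h|\Pi p|\big).$$

*Proof.* Put $A=\sqrt{h/\operatorname{Re}s}\ge1$ and $\chi=(A^2+|\zeta|^2)^{1/2}$. On $\mathbb C=\mathbb R^2$ this function is $1$-Lipschitz, with Hessian at least $A^2/\chi^3$. Along one jump of $\zeta$ it at most doubles. So every first-order Taylor remainder is nonnegative, and for admissions to the set $S_\ell$ of (6) it is at least $c_0^2A^2/(16\chi^3)$.

These admissions have rate $h\lambda_\ell-\rho_\ell$, and $A^2/\chi^3\le1$. By (5),
$$Q\chi\ge\operatorname{Re}s\,\frac{|\zeta|^2}{\chi}+\frac{chA^2}{\chi^3}-C\big((1+|s|)X+h|\Pi p|\big).$$
Since $h=A^2\operatorname{Re}s$, the first two terms total at least $c\operatorname{Re}s\cdot\max(|\zeta|,A)$. Take expectations. ∎

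**Case (f).** Take a fixed $s$ with $\operatorname{Re}s>0$ and a vector $q$ with $\Pi p=0$. Lemma 3 gives $\Delta\ge c\sqrt h$.

**Case (e).** Let $\tau\ge1/h$ be small, and let $q$ be a multiple of a minimizer in $\sigma(s)$. If the order $k$ is attained at $\mathrm i\omega$, take $s=\mathrm i\omega+\tau$, so that $|\Pi p|\le C\tau^k$. If it is attained at $\infty$, take $s=1/\tau$, so that $|\Pi p|\le C\tau^{k-1}$. Either way Lemma 3 gives
$$\sqrt{h\tau}\le C(\Delta+h\tau^k).$$
Taking $\tau$ to be a small constant times $h^{-1/(2k-1)}$ yields $\Delta\ge ch^\theta$.

**Case (d).** Take $s=1/\tau$ with $\tau\ge 1/h$ small, and let $q$ be the normalization of the vector $q(s)$ in (P). Then $q$ is a positive multiple of $q_0$ plus a bounded element of $\mathcal W$. By (4), $-q^Tz\ge-CX$. Also $|\Pi p|\le C\tau^{k-1}$, and $p\to q_0/|q_0|\ge0$ as $\tau\to0$. So (6) holds with $p_i\ge c_0$.

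Put $T=C_1(\Delta+h\tau^k)$. For a large constant $C_1$, Lemma 3 and (5) give
$$T\ge\sqrt{h\tau}\ge1,\qquad \mathbb P(|\zeta|\le T)\ge\tfrac12,\qquad Q\zeta\ge\frac{\zeta-T}{\tau}-CX.$$
Let $K=2/(c_0^2\lambda_\ell)$, and let $\chi$ be a primitive of the nondecreasing function
$$\psi(x)=\exp\big(-K(3T-x)_+^2/(h\tau)\big)\le1.$$
For $x\le T$ and $0\le t\le1$, the inequality $e^y-1\ge y$ gives
$$\psi(x+t)-\psi(x)\ge\psi(x)\,Kt\,(3T-x)/(h\tau).$$
Thus, when $\zeta\le T$, the Taylor remainder of $\chi(\zeta)$ at an admission to $S_\ell$ is at least $\psi(\zeta)(3T-\zeta)/(\lambda_\ell h\tau)$. This quantity is at most $C$, because $h\tau\ge1$. All remainders are nonnegative by convexity. Hence, for $\zeta\le T$,
$$Q\chi\ge\psi(\zeta)\frac{(\zeta-T)+(3T-\zeta)}\tau-CX=\frac{2T}\tau\psi(\zeta)-CX,$$
while $Q\chi\ge-CX$ for $\zeta>T$. Taking expectations,
$$\frac T\tau\exp\big(-16KT^2/(h\tau)\big)\le C\Delta\le CT.$$
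Therefore $\Delta+h\tau^k\ge c\sqrt{h\tau\log(1/\tau)}$. Taking $\tau$ to be a small constant times $(\log h/h)^{1/(2k-1)}$ yields $\Delta\ge ch^\theta(\log h)^{1-\theta}$.

## 5. Deficit policies: upper bounds in (a), (b) and (f)

From now on only patterns in $S$ are used. States not supported on $S$ are transient, and we block all arrivals there. For a parameter $0\le\varepsilon\le\frac12$, put $m=\lfloor(1-\varepsilon)hx^*\rfloor$ and redefine $z=n-m$.

The **deficit rule** is as follows. If $n\le m$, send type $\ell$ to the pattern in $S_\ell$ with the largest index $m_i-n_i$, and block it if no index is positive. If $n\not\le m$, block everything.

This rule is reserving. For $n\le m$, the demand constraints of the LP give
$$\sum_ia_i|z_i|=\sum_\ell h\lambda_\ell\max_{i\in S_\ell}|z_i|\ge\sum_i\mu_im_i|z_i|,$$
where an empty maximum is $0$. Consequently
$$Q|z|^2\le2\sum_i(\mu_in_i-a_i)|z_i|+\Lambda h\le-2\sum_i\mu_iz_i^2+\Lambda h. \tag{7}$$

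In the next three paragraphs $\varepsilon=0$, and $\eta>0$ is a small constant. Pools outside $B$ have slack of order $h$ at $m$, so the rules below are reserving on the states reachable from the empty state. On other states we block everything.

**Case (f).** By (7), $\mathbb E|z|^2\le Ch$. So the deficit rule has gap $O(\sqrt h)$ in every instance.

**Case (b).** Fix a free pattern $e(\ell)$ for each $\ell\in F$. Let $S'$ be the rest of $S$, and $z'$ the restriction of $z$ to $S'$. Use the deficit rule on $S'$. If a type $\ell\in F$ has no positive deficit there, send it to $e(\ell)$ provided $z_{e(\ell)}\le\eta h$.

Every type satisfies $\sum_{i\in S'\cap P_\ell}\mu_ix_i^*<\lambda_\ell$. So (7) improves to
$$Q|z'|^2\le-c|z'|^2-ch|z'|+\Lambda h.$$
Thus $\mathbb E|z'|\le C$ and $\mathbb E|z'|^2\le Ch$. In particular $\mathbb EI_j\le C$ for $j\in B$.

For $\ell\in F$ put $Y=\sum_{i\in S_\ell}z_i$. Then $QY=-\rho_\ell-\mu_{e(\ell)}Y+O(1+|z'|)$, and $\rho_\ell>0$ only if $Y>\eta h$. Hence
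$$QY^2\le-2\eta h\rho_\ell+C(h+|z'|^2),$$
so $\mathbb E\rho_\ell\le C$. By (1) the gap is $O(1)$.

**Case (a).** Block the types outside $F$. Send $\ell\in F$ to the pattern in $S_\ell$ with the least $z_i$, provided $z_i\le\eta h$. Let sums run over $\bigcup_{\ell\in F}S_\ell$. For $t>0$ we have $\sum a_ie^{tz_i}\le\sum h\mu_ix_i^*e^{tz_i}$. So for a small constant $t$,
$$Q\sum e^{tz_i}\le(1-e^{-t})\sum\mu_ie^{tz_i}(hx_i^*e^t-n_i)\le(1-e^{-t})\sum\mu_ie^{tz_i}(\eta h/2-z_i).$$
With $y_i=z_i-\eta h/2$, this gives $\sum\mu_i\mathbb E[y_ie^{ty_i}]\le0$. Since $ye^{ty}\ge-1/t$, we get $\mathbb P(z_i>\eta h)\le Ce^{-ch}$. As $\gamma=0$, (1) shows that the gap is exponentially small.

The remaining cases use two further facts.

**Lemma 4.** *There is a constant $N$ such that, for each $\varepsilon$, an explicit function $\Theta$ satisfies $\Theta(m)=0$, $0\le\Theta\le h^N$, and $L+Q\Theta<0$ at every $n\ne m$ under the deficit rule.*

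*Proof.* Let $f(x)=1-(1+x)^{-p}$, where $p$ is a large constant. Put $\Theta_0=f(|z|^2)$ if $n\le m$, and $\Theta_0=1+\sum_iz_i^+$ otherwise. If $n\not\le m$, then $Q\Theta_0\le-\min_i\mu_i$.

Suppose $n\le m$ and $x=|z|^2\ge1$. At rate at least $ch$, a largest deficit is reduced. This lowers $x$ by an amount whose square is at least $c(1+x)$. Since $f$ is concave and $f''$ is increasing, (7) gives
$$Q\Theta_0\le\Lambda hf'(x)+ch(1+x)f''(x)=ph(1+x)^{-p-1}\big(\Lambda-c(p+1)\big).$$
Here $c$ does not depend on $p$. For large $p$ the right side is at most $-c'h^{-2p-1}$, because $x\le Ch^2$. Take $\Theta=h^{2p+3}\Theta_0$ and $N=2p+5$. ∎

**Lemma 5.** *There is a constant $\eta>0$ with the following property when $\varepsilon h\to\infty$. Call $n$* safe *if $|z|\le\eta h$ and $w^j\cdot z\le\varepsilon hb_j/2$ for all $j\in B$. At a safe state every pure action on $S$ is reserving. If also $|u|\le\eta h$ and $\sum_{i\in S_\ell}u_i\le0$ for all $\ell\in F$, then $Dm+u$ is a convex combination of these actions, and*
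$$L(n,Dm+u)\le C\big(\varepsilon h+|E^Tz|+|u-\Pi u|\big).$$

*Proof.* For $j\in B$, $I_j=\varepsilon hb_j-w^j\cdot z+O(1)$. For $j\notin B$, $I_j\ge ch$ if $\eta$ is small. So all idle capacities tend to infinity, which proves the first claim.

For small $\eta$, the vector $Dm+u$ is nonnegative and meets the slack demand constraints. For $\ell\in F$ we have $0\le\rho_\ell=\varepsilon h\lambda_\ell-\sum_{i\in S_\ell}u_i+O(1)$. Thus $Dm+u$ is an action, and the pure actions are the extreme points of the action set. The bound on $L$ follows from (1). ∎

## 6. The Riccati index policy: upper bounds in (c) and (d)

Let $k<\infty$. For a small constant $c_1$ chosen below, put
$$\Gamma=\frac{c_1h}{\log h},\qquad\delta=\Gamma^{-1/(2k-1)},\qquad\varepsilon=\delta^k.$$
Then $\delta/\varepsilon^2=\Gamma$, $1/\varepsilon\le\Gamma$, and $\varepsilon h\asymp h^\theta(\log h)^{1-\theta}$.

**A linear feedback.** Consider $\dot z=-Dz+\Pi u$ with cost $\int_0^\infty(|E^Tz|^2+\varepsilon^2|u|^2)\,dt$. Since $-D$ is stable, the standard regulator theorem [9, Ch. 3] applies. The minimum cost is $z(0)^TPz(0)$, where $P\succeq0$ solves
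$$DP+PD+\varepsilon^{-2}P\Pi P=EE^T.$$
It is attained by $u=-Kz$ with $K=\varepsilon^{-2}\Pi P$, and $A=-D-K$ is stable.

Use the kernel of $U_\delta$, applied to $z(0)$, as a trial control. By (2) and Lemma 2, its cost is at most $C\delta|z(0)|^2$. So $|P|\le C\delta$, where $|\cdot|$ is the operator norm.

Let $z(t)=e^{At}z(0)$ with $|z(0)|=1$. The cost bound shows that $\varepsilon^{-1}E^Tz$ and $Kz$ have squared $L^2$ norm at most $C\Gamma$. By the differential equation, so do $z$ and $\dot z$. The inequality $\sup|f|^2\le2\|f\|_2\|\dot f\|_2$ then bounds $|z|$ and $|\varepsilon^{-1}E^Tz|$ by $C\Gamma$. Also $z^TPz$ is nonincreasing, so $|Kz|\le\varepsilon^{-2}|P|\le C\Gamma$.

Let $o^T$ range over the rows of the three matrices $\varepsilon^{-1}E^T$, $\mathrm{Id}$ and $K$. We have shown that
$$\sup_t|e^{A^Tt}o|\le C\Gamma,\qquad\int_0^\infty|e^{A^Tt}o|^2dt\le C\Gamma, \tag{8}$$
with $C$ independent of $c_1$.

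Call $n$ *good* if $|o\cdot z|\le\eta'h$ for every $o$. Fix $\eta'$ so small that good states are safe and satisfy $|Kz|\le\eta h$. By Lemma 5, at a good state the action $a^0=Dm-Kz$ has $L\le C\varepsilon h$.

**The potential.** Put $\alpha=(N+6)\log h/(\eta'h)$ and
$$g_o(t)=\alpha e^{A^Tt}o,\qquad J_o(t)=\exp\Big(\Lambda h\int_0^t|g_o|^2\Big).$$
By (8), we can fix $c_1$ so that $|g_o|\le1$ and $J_o\le h$. Define
$$\Phi(n)=\frac1h\sum_o\int_0^\infty J_o(t)\big(\cosh(g_o(t)\cdot z)-1\big)\,dt.$$

For $|y|\le1$ we have $\cosh(x+y)-\cosh x\le y\sinh x+y^2\cosh x$. Under $a^0$ we have $Qz=Az$. Hence, at a good state,
$$J_o\,Q\cosh(g_o\cdot z)\le J_o\big[(g_o\cdot Az)\sinh(g_o\cdot z)+\Lambda h|g_o|^2\cosh(g_o\cdot z)\big]=\frac{d}{dt}\big[J_o\cosh(g_o\cdot z)\big].$$
The right side integrates to at most $J_o(\infty)\le h$. Therefore
$$L+Q\Phi\le C\varepsilon h\quad\text{under }a^0\text{ at good states}. \tag{9}$$

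If $n$ is not good, then $|g_o(0)\cdot z|>(N+6)\log h$ for some $o$. The derivative of $g_o(t)\cdot z$ has modulus at most $|A||z|\le Ch^2$. Integrating over $0\le t\le h^{-3}$ gives $\Phi(n)\ge ch^{N+2}>\Theta(n)$. So every state with $\Phi\le\Theta$ is good.

**The policy.** If $\Phi(n)\le\Theta(n)$, send type $\ell$ to the pattern $i\in S_\ell$ with the largest index
$$\nu_\ell+\Phi(n)-\Phi(n+e_i),$$
and block it if no index is positive. Otherwise use the deficit rule.

Let $\Psi=\min(\Phi,\Theta)$. Where $\Phi\le\Theta$, the state is good, so the chosen action is reserving. It minimizes $L+Q\Phi$ over all actions on $S$. By (9),
$$L+Q\Psi\le L+Q\Phi\le C\varepsilon h.$$
Where $\Phi>\Theta$, we have $n\ne m$, and Lemma 4 gives $L+Q\Psi\le L+Q\Theta<0$.

Taking stationary expectations shows that the gap is at most $C\varepsilon h\le Ch^\theta(\log h)^{1-\theta}$. This proves the upper bounds in (c) and (d), and completes Theorem 2.

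## 7. Removing the logarithm: the upper bound in (e)

Assume that $2\le k<\infty$ and (P) fails. Put
$$\tau=h^{-1/(2k-1)},\qquad\varepsilon=\tau^k,\qquad R=\varepsilon h=\sqrt{h\tau}=h^\theta,\qquad T=h^N.$$
We pass large fluctuations to cheaper filters, and create idle capacity only when it is needed.

### Step 1. Reduction to a finite horizon

Consider the finite unichain decision problem with reserving pure actions on $S$ and cost $L$. Its optimal average cost $\Delta'$ is at least $\Delta_h$. By [12, §8.4], after uniformization, some function $\Psi$ satisfies $\min_a(L+Q\Psi)=\Delta'$ in every state.

Under the deficit rule, Lemma 4 gives $Q(\Psi-\Theta)>0$ at every $n\neq m$. So $\Psi-\Theta$ is maximal at $m$, and $\Psi-\Psi(m)\le T$.

We shall construct a predictable control started from $m$. It will use convex combinations of reserving actions up to a stopping time $\vartheta\le T$, with
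$$\mathbb P(\vartheta=T)\ge\tfrac12,\qquad\mathbb E\int_0^\vartheta L\,dt\le CRT. \tag{10}$$
Dynkin's formula then gives $\Delta'T/2\le CRT+T$, so $\Delta_h\le CR$.

### Step 2. The control

With admission rates $Dm+u(t-)$ we have $dz=(u-Dz)\,dt+dM$, where $M$ is the compensated jump martingale. We stop $M$ at $\vartheta$. After $\vartheta$, all signals, including $z$, continue according to their defining equations with $dM=0$.

Let $\kappa^*$ be the least integer with $4^{\kappa^*}\ge\log h$. For levels $0\le\kappa\le\kappa^*$ put $\delta_\kappa=4^\kappa\tau$. At each time one level $\kappa(t)$ is active. Define
$$dM_\kappa=\mathbf 1\{\kappa(t-)=\kappa\}\,dM,\qquad X_\kappa=\max_{\omega\in\Omega\cup\{\infty\}}|\varphi_{\omega,\delta_\kappa}\,dM_\kappa|,\qquad\bar X_\kappa=\eta_12^{-\kappa}h\delta_\kappa^{k-1},$$
where $\eta_1$ is a small constant. Update the active level at jumps of $M$ and at multiples of $1/h$. It becomes the least $\kappa<\kappa^*$ with $X_\kappa<\bar X_\kappa$, or $\kappa^*$ if there is none. Put
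$$y=\sum_\kappa Y_{\delta_\kappa}\,dM_\kappa,\qquad u_1=\sum_\kappa U_{\delta_\kappa}\,dM_\kappa.$$

Take $v$ and $\bar y$ from Lemma 1, and write $(s+1)^{k-1}Gv=\bar y+Z$. The kernel of $Z$ is bounded by $Ce^{-c_2t}$ for some $0<c_2\le\min_i\mu_i$. Let $\tau'=\tau^{1+1/k}$ and $\pi=(1+\tau's)^{1-k}$. The kernel of $\pi$ is a probability density. Define the nonnegative scalar signals
$$y_1=\pi|y|,\qquad y_2=(s+c_2)^{-1}y_1.$$
The control is $u=u_1+u_2+u_3$, where
$$u_2=-K_1\Pi v\,(s+1)^{k-1}\pi\,|y|,\qquad u_3=-K_2\big(y_1+(D-c_2)y_2\big)x^*.$$
Here $u_1,u_2\in\mathcal U$ and $u_3\le0$. Since $u_3=-K_2(\frac d{dt}+D)y_2x^*$, identity (2) gives
$$E^Tz=y-K_1(\bar y\,y_1+Zy_1)-K_2y_2E^Tx^*. \tag{11}$$

Take $K_1=\max_{j\in B}|w^j|$, and then $K_2$ large. For $j\in B$ we have $w^j\cdot E\bar y\ge1$ and $w^j\cdot x^*=b_j$. Also $|Zy_1|\le Cy_2$ and $y_1\ge|\pi y|$. Hence
$$w^j\cdot z\le K_1(|y|-y_1)\le K_1|y-\pi y|\qquad(j\in B). \tag{12}$$

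Let $\vartheta$ be the minimum of $T$ and the first time that $|z|\ge\eta h$, or $|u|\ge\eta h$, or $w^j\cdot z\ge Rb_j/2$ for some $j\in B$. Lemma 5 shows that the control is of the required kind up to $\vartheta$. It is well defined, because between updates the finitely many filter states solve a Lipschitz differential equation.

### Step 3. The expected cost

The martingale isometry gives $\mathbb EX_\kappa(t)^2\le Ch/\delta_\kappa$. Suppose $\kappa(t)=\kappa+1$. Then $X_\kappa\ge\bar X_\kappa$ at the last update, at most $1/h$ earlier, and level $\kappa$ has had no input since. So $X_\kappa(t)\ge\bar X_\kappa/2$. By Chebyshev's inequality and $k\ge2$,
$$\mathbb P(\kappa(t)=\kappa+1)\le\frac{C4^\kappa}{h\delta_\kappa^{2k-1}}\le C16^{-\kappa}.$$
The isometry and Lemma 2 now give
$$\mathbb E|y(t)|\le C\sum_\kappa(h\delta_\kappa16^{-\kappa})^{1/2}\le CR.$$
Thus $\mathbb Ey_1(t)$ and $\mathbb Ey_2(t)$ are also at most $CR$. By Lemma 5 and (11), $L\le C(R+|y|+y_1+y_2)$ before $\vartheta$. This proves the second part of (10).

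### Step 4. The control is rarely stopped

We use Bernstein's inequality [13, Lemma 2.1]. If a martingale starts at $0$, has jumps bounded by $b$, and has predictable quadratic variation at most $\varsigma^2$, then its modulus at a given time exceeds $x$ with probability at most $2\exp(-x^2/(2\varsigma^2+2bx))$.

Let $g$ be a kernel such that $g$ and $g'$ are bounded by a fixed power of $h$, as are all kernels used below. We claim that, with probability $1-O(1/h)$,
$$\sup_{t\le T}\Big|\int_0^tg(t-t')\,dM_\kappa(t')\Big|\le C\big(\|g\|_2\sqrt{h\log h}+(1+\|g\|_\infty)\log h\big). \tag{13}$$
To see this, take a grid of mesh $h^{-C'}$ with $C'$ large. Bernstein's inequality, applied to each real coordinate, and a union bound give (13) at the grid points. With probability $1-O(1/h)$, $M$ has at most $h^2T$ jumps and at most one in each cell. The integral then varies by at most $\|g\|_\infty+1$ within a cell. This proves the claim.

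The kernel of $(1-\pi)Y_\delta$ is bounded by $C$. Its squared $L^2$ norm is at most $C\tau'$, by the Plancherel computation in Lemma 2 applied to $1-\pi$. Apply (13) at each level to this kernel and to those of $Y_{\delta_\kappa}$, $(s+D)^{-1}$ and $\varphi_{\omega,\delta_\kappa}$. With probability $1-o(1)$, throughout $[0,T]$,
$$|y|\le CR\log h,\qquad|y-\pi y|=o(R),\qquad|(s+D)^{-1}dM|=o(h),\qquad\delta_{\kappa^*}^{1-k}X_{\kappa^*}\le\frac{Ch}{\log h}.$$
Here we used $\sqrt{h\tau'}=R\tau^{1/(2k)}$ and $\delta_{\kappa^*}^{1-2k}\le h/\log^3h$.

A level $\kappa<\kappa^*$ receives input only during update intervals that begin with $X_\kappa<\bar X_\kappa$. On such an interval $M$ has variation at most $\Lambda+1$. Without input, $X_\kappa$ does not increase. So at all times $X_\kappa\le\bar X_\kappa+C/\delta_\kappa\le2\bar X_\kappa$.

By (3), on the event above, $|u_1|\le C\eta_1h+o(h)$, with $C$ independent of $\eta_1$. Moreover
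$$|u_2|\le C\tau'^{\,1-k}R\log h=Ch\tau^{1/k}\log h=o(h),\qquad|u_3|\le CR\log h=o(h).$$
Hence $|z|\le C\eta_1h+o(h)$. By (12), $w^j\cdot z\le o(R)$ for $j\in B$. For small $\eta_1$, no stopping condition is met on $[0,T]$. This proves (10), and with it case (e).

## 8. The corollary and examples

**Proof of Corollary 3.** The optimal duals are the feasible ones that are supported on $B$ and $F$ and have $\xi_i=0$ on $S$. Our chosen dual satisfies all remaining inequalities strictly. So $\nu$ is not unique exactly when there are $\nu'\neq0$ supported on $F$ and $\gamma'$ supported on $B$ with
$$\mu_i\nu'_\ell+\sum_j\gamma'_jw_{ji}=0\qquad\text{for all }\ell\text{ and }i\in S_\ell.$$
Since $\mu_i$ is constant on each $S_\ell$, this says that $\mathcal W\cap\ker\Pi\ne\{0\}$. That is impossible in (a), where $\mathcal W=\{0\}$, and in (b), because vectors in $\mathcal W$ vanish on free patterns.

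Finally, $\Pi$ commutes with $D$, so $\Pi(s+D)^{-1}q=(s+D)^{-1}\Pi q$. Thus $k=\infty$ if the intersection is nonzero, and $k=1$ otherwise. ∎

It remains to show that every case occurs. Cases (a) and (b) contain the underloaded and overloaded Erlang systems with positive revenue. Case (c) contains a single overloaded pool with one fully served type and one partly served type.

In the next two examples take $x^*=(1,\dots,1)$, choose $b$ and $\lambda$ to make every constraint tight, and put $r_i=\mu_i+\sum_jw_{ji}$. Then $\gamma=\nu=1$ is strictly complementary to $x^*$. These revenues can be written in the reward-minus-cost form of [1]: give each type a large reward, and give each pattern a private, ample pool with a suitable cost.

**Case (f) with a nondegenerate LP.** Take one type, one pool, and two patterns with $(w,\mu)=(1,1)$ and $(2,3)$. The vector $(s+D)^{-1}w=(\frac1{s+1},\frac2{s+3})$ has equal entries at $s=1$. So $k=\infty$ and $\Delta_h\asymp\sqrt h$, although the primal and dual optima are unique and nondegenerate.

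**Case (d), for any $k\ge2$.** Take types and pools $1,\dots,k-1$. Type $\ell$ has a pattern of rate $1$ using one unit of pool $\ell$. It also has a pattern of rate $2$ using one unit of pool $\ell$ and, if $\ell<k-1$, one unit of pool $\ell+1$.

For $q=\sum_\ell\beta_\ell w^\ell$ and $\beta_k=0$, the $\ell$th block of $\Pi(s+D)^{-1}q$ has norm
$$\frac{|\beta_\ell-(s+1)\beta_{\ell+1}|}{\sqrt2\,|s+1|\,|s+2|}. \tag{14}$$
The bidiagonal matrix in the numerator has an inverse of norm $\asymp|s+1|^{k-2}$. So $\sigma(s)\asymp|s+1|^{-k}$. The choice $\beta_\ell=(s+1)^{1-\ell}$ for $\ell<k$ verifies (P).

For $k=2$ this is a single pool with a choice of two service speeds, and
$$\Delta_h\asymp h^{1/3}(\log h)^{2/3}.$$

**Case (e), for any $k\ge2$.** To the last example add a pool $0$ with $b_0=1$, and increase $b_1$ by one. Add a type with arrival rate $\lambda_0=2$ and a single pattern, of rate $1$ and revenue $2$, using one unit each of pools $0$ and $1$. Then $x_0^*=\gamma_0=1$ and $\nu_0=0$.

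The space $\mathcal W$ gains the new coordinate direction, on which $\Pi$ is the identity. So $k$ is unchanged. If $q(s)$ satisfied (P), its new coordinate would tend to $0$, and (14) would force $\beta_\ell\to0$ for $\ell\ge2$. Then $q_0$ would be a nonzero multiple of $w^1-w^0$ in the new network. The $w^j$ are linearly independent, so $q_0$ is not a nonnegative combination of them. Hence (P) fails.

This completes the proof of Theorem 1. ∎
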